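\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Spikes at saddle points without penalization]{Spikes at saddle
points of the potential for the Nonlinear Schr\"odinger Equation: a short
proof without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of d'Avenia, Pomponio and Ruiz on
solutions of
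\[ -\e^2\Delta u+V(x)u=f(u)\qquad\text{in }\RN \]
which concentrate at a saddle point or at a maximum of $V$, with no
monotonicity condition on $f(s)/s$. The proof uses one gradient flow. It
needs no penalization and no decay estimate, and it requires $V$ to be only
$C^1$ near the critical point.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive solutions $u\in H^1(\RN)$, $N\ge2$, of
\begin{equation}\label{eq:main}
-\e^2\Delta u+V(x)u=f(u)\qquad\text{in }\RN
\end{equation}
for small $\e>0$. They are the profiles of semiclassical standing waves of
the Nonlinear Schr\"odinger Equation. We look for \emph{spikes}, that is,
for solutions which, on the scale $\e$, resemble a ground state of the
equation obtained by freezing $V$ at one of its critical points.

Spikes were first constructed by Lyapunov--Schmidt reduction
\cite{FW,Oh,ABC}, which relies on the non-degeneracy of the ground state.
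Del Pino and Felmer replaced the reduction with variational arguments, first
at minima of $V$ \cite{dPF1} and then at min-max points \cite{dPF2}; their
use of the Nehari manifold requires $f(s)/s$ to be monotone. At minima,
monotonicity is not needed, see \cite{BJ,BJT}. At maxima and saddle points it
was removed by d'Avenia, Pomponio and Ruiz \cite{DPR}, under the following
hypotheses on $f$, where $F(s)=\int_0^sf$:
\begin{enumerate}[label=(f\arabic*),start=0]
\item $f\in C^1([0,+\infty))$;
\item $f(s)/s\to0$ as $s\to0^+$;
\item $f(s)/s^p\to0$ as $s\to+\infty$ for some $p>1$, with
$p<\frac{N+2}{N-2}$ if $N\ge3$;
\item $0<\mu F(s)<sf(s)$ for some $\mu>2$ and all $s>0$.
\end{enumerate}
The potential is measurable and satisfies
\begin{enumerate}[label=(V\arabic*),start=0]
\item $0<\alpha_1\le V\le\alpha_2$ in $\RN$.
\end{enumerate}
It is normalized by $V(0)=1$, and one of three situations occurs:
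\begin{enumerate}[label=(V\arabic*)]
\item $V$ is $C^1$ near $0$ and has an isolated local maximum there;
\item $V$ is $C^2$ near $0$ and has a non-degenerate saddle point there;
\item $V$ is $C^{N-1}$ near $0$, the origin is an isolated critical point,
and for some linear subspace $E$ it is a local maximum of $V|_E$ and a local
minimum of $V|_{E^\perp}$.
\end{enumerate}

Our purpose is to give a simple proof of their result.

\begin{theorem}\label{teo}
Let {\rm(f0)--(f3)}, {\rm(V0)} and one of {\rm(V1)}, {\rm(V2)}, {\rm(V3)}
hold. Then for all small $\e>0$ there are a positive solution $u_\e$ of
\eqref{eq:main} and a point $y_\e\in\RN$ such that $\e y_\e\to0$ as
$\e\to0$, and every sequence $\e\to0$ has a subsequence along which
\[ u_\e(\e(\cdot+y_\e))\to U\quad\text{in }H^1(\RN), \]
where $U$ is a ground state of $-\Delta U+U=f(U)$.
\end{theorem}

Ground states are not assumed to be unique, so the convergence is along
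subsequences, exactly as in \cite[Proposition 4.1]{DPR}. The proof in
\cite{DPR} uses (V1) in the sense that $0$ is also an isolated critical
point. With that meaning, our proof is complete in Section~\ref{sec:asym}.
The Appendix adds what is needed if (V1) is read as asking only for a strict
local maximum.

Let us recall the known approaches. In \cite{DPR} the nonlinearity is
penalized away from the origin. The min-max level is then estimated through a
second, constrained problem, whose Lagrange multiplier calls for a delicate
concentration-compactness analysis. Byeon and Tanaka \cite{BT} combine a
gradient flow, a translation flow and an operator which minimizes the tail of
a function. Cingolani and Tanaka \cite{CT}, who treat the Choquard equation,
merge the two flows into a deformation of an augmented space. The work
closest to ours is that of Zhang \cite{Z}, on local maxima. He uses only a
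gradient flow, but for a functional with a term that penalizes the tail, and
he needs an a priori decay estimate for almost critical points. The papers
\cite{BT,Z} cover more general nonlinearities than those considered here.

The tail is an obstacle because, in a fixed $H^1$ neighborhood of the ground
states, it is small but does not tend to zero with $\e$, and it may live
where $V<1$. This spoils the lower bound on the min-max level. Our main
observation is that the tail needs no control if one links with the sphere
$\int|\nabla u|^2=Nm$, where $m$ is the ground state level. Indeed, the core
and the tail of $u$ \emph{separately} have energy at least $1/N$ times their
Dirichlet integral, and the two bounds add up to $m$. The same splitting into
core and tail gives all the compactness that we need. We also use a single
explicit path for all $N\ge2$, and we let the lateral boundary of the min-max
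family move, so that the extrema in (V3) need not be strict.

The other ingredients come from earlier work. Working near the set of ground
states is the method of \cite{BJ}. Our barycentre is a variant of those in
\cite{BT,CJT}, and we truncate $f$ at large values as in \cite{BT,Z}. The
gradient bound of order $\e$ goes back to \cite{dPF2}, and the idea of proving
it by passing from $u$ to $u-I_\e'(u)$ is taken from \cite{Z}.

Section~\ref{sec:prel} introduces the limit problems, the truncation and the
barycentre. Section~\ref{sec:minmax} contains the min-max argument; the
estimates behind it are collected in Proposition~\ref{fund}. In
Section~\ref{sec:asym} we let $\e\to0$ and conclude.

\section{Preliminaries}\label{sec:prel}

We write $H=H^1(\RN)$, with its usual norm $\|\cdot\|$ and scalar product
$\langle\cdot,\cdot\rangle$, and we identify derivatives of functionals with
elements of $H$. Integrals are over $\RN$ unless otherwise stated, $B_r$ is
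the open ball of radius $r$ centered at $0$, and
\[ T(u)=\int|\nabla u|^2. \]
We set $f(s)=0$ for $s<0$. By (f1)--(f3), for every $\theta>0$ there is
$C_\theta$ such that
\begin{equation}\label{growth}
0\le f(s)\le\theta|s|+C_\theta|s|^p .
\end{equation}

Take $E=\RN$ in case (V1), and let $E$ be the negative space of $D^2V(0)$ in
case (V2). In all three cases there is $R>0$ such that $V$ is $C^1$ in a
neighborhood of $\overline{B_R}$ and
\begin{equation}\label{link}
V\le1\ \text{ on }E\cap\overline{B_R},\qquad
V\ge1\ \text{ on }E^\perp\cap\overline{B_R}.
\end{equation}
Note also that $\alpha_1\le1\le\alpha_2$.

\subsection{The limit problems}

For $k>0$ consider
\begin{equation}\label{lp}\tag{$L_k$}
-\Delta u+ku=f(u),\qquad u\in H,
\end{equation}
together with its energy and its Pohozaev functional
\[
\Phi_k(u)=\frac12T(u)+\frac k2\int u^2-\int F(u),\qquad
P_k(u)=N\Phi_k(u)-T(u).
\]
We use the following classical facts.
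\begin{enumerate}[label=(A\arabic*)]
\item Every nontrivial solution of \eqref{lp} is positive, of class $C^2$,
radial about some point, and satisfies $P_k=0$; see \cite{BL,GNN,LN}.
\item Among the nontrivial solutions there is one of least energy $m_k>0$ (a
ground state), and $\Phi_k(u)\ge m_k$ for every $u\ge0$, $u\ne0$, with
$P_k(u)=0$; see \cite{BL,BGK,JT}.
\item By \eqref{growth} and the subcritical bootstrap, a bounded subset of
$H$ whose elements satisfy $|\Delta u|\le\alpha_2|u|+f(u)$ is bounded in
$L^\infty(\RN)$.
\end{enumerate}
Put $m=m_1$, and let $\cS$ be the set of ground states of $(L_1)$ which are
radial about the origin. By (f3), solutions of \eqref{lp} satisfy
\begin{equation}\label{AR}
\Big(\frac12-\frac1\mu\Big)\int(|\nabla u|^2+ku^2)\le\Phi_k(u).
\end{equation}
Hence any sequence $U_n\in\cS$ is bounded and, by \cite{St}, has a
subsequence converging to some $U$ weakly in $H$ and strongly in $L^{p+1}$.
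Testing the equation with $U_n-U$ and using \eqref{growth}, we get $U_n\to U$
in $H$. Thus $\cS$ is compact.

The next lemma is a reformulation of (A2); compare \cite[Section 2.2]{CJT}.

\begin{lemma}\label{sphere}
If $u\in H$ and $T(u)\le Nm_k$, then $\Phi_k(u)\ge T(u)/N$.
\end{lemma}

\begin{proof}
Since $\Phi_k(u)\ge\Phi_k(|u|)$, we may assume $u\ge0$. Suppose that the
inequality fails, that is, $P_k(u)<0$. By \eqref{growth}, $P_k(tu)>0$ for
small $t>0$, so $P_k(tu)=0$ for some $t\in(0,1)$. Then (A2) gives
$Nm_k\le N\Phi_k(tu)=t^2T(u)<Nm_k$, which is absurd.
\end{proof}

\subsection{The truncated problem}

Let $K=1+\max_{\cS}\|U\|$, and let $M_0>0$ be the $L^\infty$ bound given by
(A3) for functions with $\|u\|\le K$. By (f3), $f(s)\to+\infty$ as
$s\to+\infty$, so $f$ attains its minimum over $[M_0,+\infty)$ at some point
$M$. Define
\[ g(s)=f(\min\{s,M\}),\qquad G(s)=\int_0^sg. \]
Then $g$ is globally Lipschitz and $0\le g\le f$. For a measurable or
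constant $W$ with values in $[\alpha_1,\alpha_2]$, set
\[
J_W(u)=\frac12T(u)+\frac12\int Wu^2-\int G(u),\qquad
I_\e=J_{V(\e\,\cdot)}.
\]
The gradient $J_W':H\to H$ is globally Lipschitz, and $J_W\ge\Phi_k$ if
$W\ge k$. By the maximum principle and (A3),
\begin{equation}\label{untrunc}
J_W'(u)=0,\ \ 0<\|u\|\le K\quad\Longrightarrow\quad
0<u\le M,\ \ -\Delta u+Wu=f(u).
\end{equation}
The elements of $\cS$ are also bounded by $M$.

\subsection{The barycentre}

Using \eqref{growth}, fix $\delta\in(0,1/3)$ such that
$7\delta\le\min_\cS\|U\|$ and
\begin{equation}\label{small}
\int g(z)z\le\frac{\alpha_1}2\|z\|^2,\qquad T(z)\le Nm_{\alpha_1}
\qquad\text{whenever }\|z\|\le4\delta.
\end{equation}
Define
\[
d(u,y)=\min_{U\in\cS}\|u-U(\cdot-y)\|,\qquad d(u)=\inf_{y\in\RN}d(u,y),
\qquad\cN=\{u\in H:d(u)\le2\delta\}.
\]
The function $d$ is $1$-Lipschitz, and $0<\|u\|\le K$ on the closed set
$\cN$. Since $\cS$ is compact,
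$\langle U(\cdot-y),U'(\cdot-y')\rangle\to0$ as $|y-y'|\to\infty$, uniformly
for $U,U'\in\cS$. So there is $L>0$ such that
\begin{equation}\label{L}
U,U'\in\cS,\quad\|U(\cdot-y)-U'(\cdot-y')\|\le7\delta
\quad\Longrightarrow\quad|y-y'|\le L.
\end{equation}
For $u\in\cN$ we set
\[
\omega_u(y)=(3\delta-d(u,y))_+,\qquad
\beta(u)=\frac{\int y\,\omega_u(y)\,dy}{\int\omega_u(y)\,dy},\qquad
\beta_\e(u)=\e\beta(u).
\]

\begin{lemma}\label{bary}
The map $\beta:\cN\to\RN$ is well defined and continuous. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item if $d(u,y)<3\delta$, then $|\beta(u)-y|\le L$;
\item if $u$ is radial about $y$, then $\beta(u)=y$;
\item along a curve in $\cN$ of length $\ell$, $\beta$ changes by at most
$L(1+\ell/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $\omega_u$ is continuous and not identically zero. Let
$u,u'\in\cN$ with $\|u-u'\|\le\delta$. By \eqref{L}, $|y-y'|\le L$ whenever
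$\omega_u(y)>0$ and $\omega_{u'}(y')>0$. Taking $u'=u$, we see that
$\beta(u)$ is well defined and that (i) holds. Continuity follows because
$|\omega_u-\omega_{u'}|\le\|u-u'\|$. Averaging in $y$ and $y'$ gives
$|\beta(u)-\beta(u')|\le L$, and (iii) follows by cutting the curve into arcs
of length at most $\delta$. In case (ii), $\omega_u$ is symmetric about $y$.
\end{proof}

\section{The min-max argument}\label{sec:minmax}

We call an open set $\Omega$, with $0\in\Omega\subset B_R$,
\emph{admissible} if at each $\xi\in\partial\Omega$ either
$\nabla V(\xi)\ne0$ or $(L_{V(\xi)})$ has no solution of energy $m$. There
are arbitrarily small admissible sets. If $0$ is an isolated critical point,
any small ball $B_r$ will do; for a general strict maximum, see the Appendix.

All the estimates that we need are contained in the following proposition.

\begin{proposition}\label{fund}
The following statements hold for functions $u,u_n\in\cN$.
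\begin{enumerate}[label={\rm(\alph*)}]
\item There is $\nu\in(0,R)$ such that $\|I_\e'(u)\|\ge\nu$ whenever
\[ \e\le\nu,\qquad d(u)\ge\delta,\qquad|\beta_\e(u)|\le\nu,\qquad
I_\e(u)\le m+\nu. \]
\item If $\Omega$ is admissible and $\rho>0$ is small enough, then
$\|I_\e'(u)\|\ge\rho\e$ whenever
\[ \e\le\rho,\qquad\dist(\beta_\e(u),\partial\Omega)\le\rho,\qquad
|I_\e(u)-m|\le\rho. \]
\item If $\sigma>0$ and $\e$ is small enough, then $I_\e(u)\ge m-\sigma/2$
whenever
\[ T(u)=Nm,\qquad\beta_\e(u)\in E^\perp\cap\overline{B_R}. \]
\item For fixed $\e$, if $I_\e'(u_n)\to0$ and $\beta(u_n)$ is bounded, then
$u_n$ has a convergent subsequence.
\end{enumerate}
\end{proposition}

We postpone the proof and first derive the existence of a solution.

\begin{theorem}\label{exist}
Let $0<r<\nu/2$. For all small $\e$, the functional $I_\e$ has a critical
point $u\in\cN$ with $|\beta_\e(u)|\le2r$ and $I_\e(u)\le m+r$.
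\end{theorem}

\begin{proof}
\textbf{Step 1: the initial family.}
Fix $U\in\cS$ and let $U_\lambda=U(\cdot/\lambda)$. From $\Phi_1(U)=m$,
$P_1(U)=0$, $\Phi_1'(U)=0$ and $U\le M$ we get $T(U)=Nm$ and
\[
J_1(U_\lambda)=\frac m2\big(N\lambda^{N-2}-(N-2)\lambda^N\big)\le m,\qquad
\langle J_1'(U_\lambda),U_\lambda\rangle=Nm(\lambda^{N-2}-\lambda^N).
\]
Define $\gamma_s=(1+s^3)U_{1+s}$. Since $J_1'$ is Lipschitz, as $s\to0$ we
have
\[
J_1(\gamma_s)=J_1(U_{1+s})+s^3\langle J_1'(U_{1+s}),U_{1+s}\rangle+O(s^6)
\le m-2Nms^4+O(|s|^5).
\]
Fix $s_0\in(0,1)$ such that $\|\gamma_s-U\|<\delta$ and
$J_1(\gamma_s)\le m-ms^4$ for $|s|\le s_0$. Since
$T(\gamma_s)=(1+s^3)^2(1+s)^{N-2}Nm$, we also have
\begin{equation}\label{ends}
T(\gamma_{-s_0})<Nm<T(\gamma_{s_0}).
\end{equation}

Choose an admissible set $\Omega\subset B_r$, then
$\rho<\dist(0,\partial\Omega)\le r$ as in (b), and then $\sigma>0$ with
\begin{equation}\label{sigma}
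2\sigma<\min\Big\{ms_0^4,\ \nu\delta,\ \rho,\ \frac{\rho^2\delta}{2L}\Big\}.
\end{equation}
From now on $\e$ is so small that $\e\le\rho$, $\e L\le\rho/2$ and (c) holds.
Let $Q=(-s_0,s_0)\times(\Omega\cap E)$, an open neighborhood of $0$ in
$\R\times E$. For $q=(s,\xi)\in\overline Q$ put
\[ u_q=\gamma_s(\cdot-\xi/\e). \]
Then $d(u_q)<\delta$ and $\beta_\e(u_q)=\xi$. The set
$\{\gamma_s:|s|\le s_0\}$ is compact in $L^2$, and $V(\xi)\le1$ by
\eqref{link}. Hence, for small $\e$ and all $q\in\overline Q$,
\begin{equation}\label{upper}
I_\e(u_q)=J_1(\gamma_s)+\frac12\int\big(V(\xi+\e x)-1\big)\gamma_s^2
\le m-ms^4+\sigma.
\end{equation}

\medskip\noindent\textbf{Step 2: the flow.}
Let $\eta(t)=\eta(t,q)$ solve
\[
\dot\eta=-\big(I_\e(\eta)-m+\sigma\big)_+\,I_\e'(\eta),\qquad\eta(0)=u_q.
\]
The vector field is locally Lipschitz, it does not increase $I_\e$, and it
grows at most linearly on $\{I_\e\le m+\sigma\}$. So $\eta$ is defined and
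continuous on $[0,\infty)\times\overline Q$. Points with $I_\e\le m-\sigma$
do not move; by \eqref{sigma} and \eqref{upper}, they include all $u_q$ with
$|s|=s_0$. The other orbits stay in $\{|I_\e-m|\le\sigma\}$, and therefore
\begin{equation}\label{budget}
\int_0^\infty\|I_\e'(\eta)\|\,\|\dot\eta\|\,dt
=-\int_0^\infty\frac d{dt}I_\e(\eta)\,dt\le2\sigma.
\end{equation}
We claim that for all $t\ge0$ and $q=(s,\xi)\in\overline Q$,
\begin{equation}\label{trap}
\eta(t)\in\cN,\qquad|\beta_\e(\eta(t))|\le2r,\qquad
|\beta_\e(\eta(t))-\xi|<\rho\ \text{ if }\xi\in\partial\Omega.
\end{equation}

This is clear for constant orbits. For the others, let $t^*\le\infty$ be the
first time at which $d(\eta)=2\delta$, and write $b(t)=\beta_\e(\eta(t))$ for
$t\le t^*$. Suppose that $b(t_1)\in\partial\Omega$ and that there is a first
$t_2\in(t_1,t^*]$ with $|b(t_2)-b(t_1)|=\rho$. By (b) and \eqref{budget}, the
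arc $\eta|_{[t_1,t_2]}$ has length at most $2\sigma/(\rho\e)$. Then
Lemma~\ref{bary}(iii) and \eqref{sigma} give
\[ \rho\le\e L+\frac{2\sigma L}{\rho\delta}<\rho, \]
a contradiction. So, once $b$ meets $\partial\Omega$, it remains at distance
less than $\rho$ from the meeting point. This proves \eqref{trap} up to time
$t^*$. If $t^*$ were finite, the orbit would contain an arc of length at
least $\delta$ on which $\delta\le d\le2\delta$ and $|b|\le2r<\nu$. Then (a)
and \eqref{budget} would give $\nu\delta\le2\sigma$, contrary to
\eqref{sigma}. The claim follows.

\medskip\noindent\textbf{Step 3: the intersection.}
Let $\pi_E$ be the orthogonal projection onto $E$. For each integer $n\ge1$
define $\Psi_n:\overline Q\to\R\times E$ by
\[
\Psi_n(q)=\big(T(\eta(n,q))-Nm,\ \pi_E\beta_\e(\eta(n,q))\big).
\]
Let $q=(s,\xi)\in\partial Q$. If $|s|=s_0$, the first component of
$\Psi_n(q)$ has the sign of $s$, by \eqref{ends}. Otherwise
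$\xi\in\partial\Omega$, and by \eqref{trap} the scalar product of the second
component with $\xi$ is at least $|\xi|^2-\rho|\xi|>0$. Thus the linear
homotopy from $\Psi_n$ to the identity does not vanish on $\partial Q$. By
the Brouwer degree, $\Psi_n$ has a zero $q_n$.

By (c), $I_\e(\eta(n,q_n))\ge m-\sigma/2$. Hence
$\|\dot\eta\|\ge\frac\sigma2\|I_\e'(\eta)\|$ for $t\in[0,n]$ along the orbit
of $u_{q_n}$, and \eqref{budget} yields $t_n\in[0,n]$ with
\[ \|I_\e'(\eta(t_n,q_n))\|^2\le4/n. \]
By \eqref{trap} and (d), a subsequence of $\eta(t_n,q_n)$ converges to a
critical point $u\in\cN$. It satisfies $|\beta_\e(u)|\le2r$ and
$I_\e(u)\le m+\sigma\le m+r$.
\end{proof}

\subsection{Proof of Proposition \ref{fund}}

Given sequences $\e_n>0$ and $u_n\in\cN$, we move the barycentre to the
origin by setting
\[
w_n=u_n(\cdot+\beta(u_n)),\qquad\xi_n=\e_n\beta(u_n),\qquad
W_n(x)=V(\xi_n+\e_nx).
\]
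Then $J_{W_n}(w_n)=I_{\e_n}(u_n)$ and
$\|J_{W_n}'(w_n)\|=\|I_{\e_n}'(u_n)\|$. The first lemma splits $w_n$ into a
core $w$ and a tail $z_n$.

\begin{lemma}\label{split}
Up to a subsequence, $w_n=w+z_n$ with $0<\|w\|\le K$, $z_n\rightharpoonup0$,
$\|z_n\|\le4\delta$ and
\begin{equation}\label{add}
I_{\e_n}(u_n)=J_{W_n}(w)+J_{W_n}(z_n)+o(1).
\end{equation}
If $I_{\e_n}'(u_n)\to0$, then $z_n\to0$ in $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bary}(i) there are $U_n\in\cS$ and $|y_n|\le L$ with
$\|w_n-U_n(\cdot-y_n)\|<3\delta$. Along a subsequence,
$U_n(\cdot-y_n)\to\bar U$ strongly and $w_n\rightharpoonup w$. With
$z_n=w_n-w$,
\[
\|w-\bar U\|^2+\|z_n\|^2=\|w_n-\bar U\|^2+o(1)\le9\delta^2+o(1).
\]
Since $7\delta\le\|\bar U\|\le K-1$, this gives the bounds on $w$ and, for
large $n$, on $z_n$.

Now $\int\nabla w\cdot\nabla z_n\to0$. Also $\int|w||z_n|\to0$, because $z_n$
is bounded in $L^2$ and tends to $0$ in $L^2_{\rm loc}$. Since $g$ is
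Lipschitz,
\[
|G(w_n)-G(w)-G(z_n)|\le C|w||z_n|,\qquad|g(w_n)-g(z_n)|\le C|w|.
\]
The first inequality gives \eqref{add}. The second one, with \eqref{small},
gives
\[
\langle J_{W_n}'(w_n),z_n\rangle
=\int\big(|\nabla z_n|^2+W_nz_n^2-g(z_n)z_n\big)+o(1)
\ge\frac{\alpha_1}2\|z_n\|^2+o(1),
\]
and the last assertion follows.
\end{proof}

\begin{lemma}\label{limit}
Assume in addition that $\e_n\to0$, $\xi_n\to\xi\in\overline{B_R}$ and
$I_{\e_n}'(u_n)\to0$. Then $w$ is a positive solution of $(L_{V(\xi)})$, and
$I_{\e_n}(u_n)\to\Phi_{V(\xi)}(w)$. If $\|I_{\e_n}'(u_n)\|=o(\e_n)$, then
also $\nabla V(\xi)=0$.
\end{lemma}

\begin{proof}
We have $w_n\to w$ in $H$, and $W_n\to V(\xi)$ pointwise and boundedly. So
$J_{V(\xi)}'(w)=0$ and $I_{\e_n}(u_n)\to J_{V(\xi)}(w)$, and the first
assertion follows from \eqref{untrunc}.

Suppose now that $h_n=J_{W_n}'(w_n)$ satisfies $\|h_n\|=o(\e_n)$. Following
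\cite{Z}, let $v_n=w_n-h_n$, so that $v_n\to w$ in $H$. By definition,
$-\Delta h_n+h_n=-\Delta w_n+W_nw_n-g(w_n)$, that is,
\[
-\Delta v_n+W_nv_n-g(v_n)=(1-W_n)h_n+g(w_n)-g(v_n).
\]
The right hand side is $o(\e_n)$ in $L^2$; in particular $v_n\in H^2(\RN)$.
Take $\chi\in C_c^\infty(\RN)$, equal to $1$ near $0$, such that $V$ is $C^1$
in a neighborhood of $\xi+\supp\chi$, and put $\chi_n(x)=\chi(\e_nx)$.
Multiplying the equation by $\chi_n\partial_jv_n$ and integrating by parts,
we obtain
\begin{multline*}
\frac{\e_n}2\int\chi_n\,(\partial_jV)(\xi_n+\e_nx)\,v_n^2
=\int(\nabla v_n\cdot\nabla\chi_n)\,\partial_jv_n\\
-\int\Big(\frac12|\nabla v_n|^2+\frac12W_nv_n^2-G(v_n)\Big)\partial_j\chi_n
+o(\e_n).
\end{multline*}
For some $c>0$, the two integrals on the right are bounded by
\[ C\e_n\int_{|x|\ge c/\e_n}\big(|\nabla v_n|^2+v_n^2\big), \]
which is $o(\e_n)$ because $v_n$ converges in $H$. Dividing by $\e_n$ and
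passing to the limit, we find $\partial_jV(\xi)\int w^2=0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fund}]
We pass to subsequences whenever necessary.

(a) If the statement fails for $\nu=1/n$ and all large $n$,
Lemma~\ref{limit} applies with $\xi=0$. Then $w$ is a nontrivial solution of
$(L_1)$ with $\Phi_1(w)\le m$, hence a translate of an element of $\cS$. So
$d(u_n)=d(w_n)\to0$, which contradicts $d(u_n)\ge\delta$.

(b) If the statement fails for a sequence $\rho_n\to0$, Lemma~\ref{limit}
gives $\xi\in\partial\Omega$ with $\nabla V(\xi)=0$ and a solution of
$(L_{V(\xi)})$ of energy $m$. This is impossible, since $\Omega$ is
admissible.

(c) Let $\e_n\to0$, $T(u_n)=Nm$ and
$\xi_n\to\xi\in E^\perp\cap\overline{B_R}$. It is enough to show that
$I_{\e_n}(u_n)\ge m+o(1)$ along the subsequence of Lemma~\ref{split}. By weak
convergence, $T(w)+T(z_n)\to Nm$; in particular $T(w)\le Nm$. Moreover
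$V(\xi)\ge1$ by \eqref{link}, and $T(z_n)\le Nm_{\alpha_1}$ by \eqref{small}.
We use \eqref{add}, and apply Lemma~\ref{sphere} to $w$ with $k=1$ and to
$z_n$ with $k=\alpha_1$:
\[
I_{\e_n}(u_n)\ge\Phi_1(w)+\Phi_{\alpha_1}(z_n)+o(1)
\ge\frac{T(w)+T(z_n)}N+o(1)=m+o(1).
\]

(d) By Lemma~\ref{split} with $\e_n=\e$, the sequence $w_n$ converges in $H$.
We may assume that $\beta(u_n)$ converges, and then so does $u_n$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

It only remains to let the parameter $r$ of Theorem~\ref{exist} tend to zero
with $\e$.

\begin{proof}[Proof of Theorem \ref{teo}]
Take $r_j\downarrow0$ with $r_1<\nu/2$. Choose a strictly decreasing sequence
$\bar\e_j\to0$ such that Theorem~\ref{exist} holds with $r=r_j$ for all
$\e\le\bar\e_j$. For $\bar\e_{j+1}<\e\le\bar\e_j$, let $\tilde u_\e\in\cN$ be
the critical point which corresponds to $r_j$, and set
\[ u_\e(x)=\tilde u_\e(x/\e),\qquad y_\e=\beta(\tilde u_\e). \]
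By \eqref{untrunc}, $u_\e$ is a positive solution of \eqref{eq:main}. By
construction, $\e y_\e\to0$ and $\limsup_{\e\to0}I_\e(\tilde u_\e)\le m$. By
Lemmas~\ref{split} and~\ref{limit}, every sequence $\e\to0$ has a subsequence
along which
\[ u_\e(\e(\cdot+y_\e))=\tilde u_\e(\cdot+y_\e)\to U\quad\text{in }H, \]
where $U$ is a positive solution of $(L_1)$ with $\Phi_1(U)\le m$. Hence $U$
is a ground state.
\end{proof}

Besides (V0), the proof has used only \eqref{link}, the $C^1$ regularity of
$V$ near $0$ and the existence of small admissible sets. In particular,
$C^{N-1}$ can be replaced with $C^1$ in (V3).

\section{Appendix}

Here we construct small admissible sets when $0$ is a strict local maximum at
which other critical points of $V$ may accumulate. This is the only case of
Theorem~\ref{teo} left pending. We use a one-dimensional argument of Sard
type.

\begin{proposition}\label{null}
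There is $h>0$ such that, for almost every $k\in[1-h,1]$, problem \eqref{lp}
has no solution of energy $m$.
\end{proposition}

Given a small $r$, choose such a $k$ with $\max_{\partial B_r}V<k<1$. Then
$\Omega=\{x\in B_r:V(x)>k\}$ is admissible, because $V=k$ on
$\partial\Omega$.

\begin{proof}
Consider the pairs $(k,w)$ such that $k\in[1/2,1]$ and $w$ solves \eqref{lp}
with $\Phi_k(w)=m$. By (A1) we may take $w$ radial about $0$. All constants
below are independent of the pairs. By \eqref{AR} and (A3), these solutions
are bounded in $H$ and in $L^\infty$. Hence
\[ Nm=T(w)\le\int f(w)w\le C\int w^2. \]
By the radial lemma of \cite{St}, they also tend to $0$ at infinity
uniformly.

Take two pairs $(k_1,w_1)$ and $(k_2,w_2)$, and set $z=w_2-w_1$,
$\kappa=k_2-k_1$, $a=z(0)$. Then
\begin{equation}\label{diff}
-\Delta z+(k_1-c(x))z=-\kappa w_2,\qquad
c=\int_0^1f'(w_1+\tau z)\,d\tau.
\end{equation}
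Here $|c|\le C$ and, since $f'(0)=0$, we have $c\le1/4$ outside a fixed ball
$B$. As $z$ is radial, \eqref{diff} gives
$|z'(t)|\le C\int_0^t(|z|+|\kappa|)$, where $t=|x|$. By Gronwall's lemma,
$|z|\le C(|a|+|\kappa|)$ in $B$. Testing \eqref{diff} with $z$, we get
\[
\frac14\|z\|^2\le C\int_Bz^2+C|\kappa|\,\|z\|,\qquad\text{so}\qquad
\|z\|\le C(|a|+|\kappa|).
\]
Since $\Phi_{k_1}'(w_1)=0$ and $f$ is Lipschitz on bounded sets,
\[
0=\Phi_{k_2}(w_2)-\Phi_{k_1}(w_1)=\frac\kappa2\int w_2^2+O(\|z\|^2).
\]
Therefore $|\kappa|\le C_0(a^2+\kappa^2)$ for some $C_0\ge1$. If
$k_1,k_2\in[1-h,1]$ with $h=1/(2C_0)$, it follows that
\[ |k_2-k_1|\le2C_0\,|w_2(0)-w_1(0)|^2. \]
The values $w(0)$ lie in a bounded interval. Dividing it into $n$ equal
parts, we cover the exceptional values of $k$ in $[1-h,1]$ by $n$ intervals
of length $O(n^{-2})$. Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
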